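\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,\mathrm{d}}
\def\D{\mathscr{D}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\Tm{\mathcal{T}_{\max}}
\def\B{\mathsf{B}}
\def\jj{\mathsf{j}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\hd{\widehat{\mathfrak{d}}}
\def\tE{\widetilde{E}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Honesty of transport semigroups in $L^p$]{Honesty of transport semigroups in $L^p$:\\ an exact formula for the loss of norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transport semigroup associated to a Lipschitz field, an invariant measure and a boundary operator $H$ of norm at most one. Arlotti and Lods used a Dyson--Phillips series to characterize the time intervals on which a trajectory is honest, that is, loses only what the boundary absorbs. Their theorem requires the space to be $L^1$, and both $H$ and the datum to be positive. We extend it to every $L^p$, $1\le p<\infty$, to all complex data, and to every $H$ dominated by a positive contraction. For $p=1$ this covers all contractions. The excess loss is computed exactly from the series, and it is the $p$-th power of a seminorm. For each $p>1$, examples show that the literal analogues of the $L^1$ criteria are false and that the series may diverge without domination.
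\medskip\\
\textit{AMS Subject Classifications}: 47D06, 47B65, 35F05, 82C40.\\
\textit{Key words}: Transport equation, boundary conditions, honesty theory, Dyson--Phillips series, Green formula.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the balance of the $L^p(\Omega,\mathrm d\mu)$ norm, $1\le p<\infty$, for the transport equation
\begin{subequations}\label{eq}
\begin{equation}
\partial_tu(x,t)+\mathscr F(x)\cdot\nabla_xu(x,t)=0\qquad(x\in\Omega,\ t>0),
\end{equation}
with boundary and initial conditions
\begin{equation}
u_{|\Gamma_-}(\cdot,t)=H\big(u_{|\Gamma_+}(\cdot,t)\big),\qquad u(\cdot,0)=f.
\end{equation}
\end{subequations}
The set $\Omega\subset\mathbb R^N$ is open and sufficiently smooth, $\mathscr F$ is globally Lipschitz, and its flow preserves the Radon measure $\mu$. The linear operator $H$ acts between the trace spaces $L^p_\pm$ of the outgoing and incoming boundaries $\Gamma_\pm$. Functions may be complex valued. Our hypothesis is that there is a positive contraction $K:L^p_+\to L^p_-$ with
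\begin{equation}\label{dom}
|H\phi|\le K|\phi|\qquad(\phi\in L^p_+).
\end{equation}
This holds for every positive contraction $H$. If $p=1$ it holds for \emph{every} contraction, since a bounded operator between $L^1$ spaces has a modulus of the same norm \cite{CK}.

A solution of \eqref{eq} is given by a series $V_H(t)f=\sum_nU_n(t)f$, whose $n$-th term describes the particles that have met the boundary $n$ times. When $\|H\|=1$, infinitely many reflections can occur in finite time \cite{V}, and the solution may lose more than $H$ absorbs. A trajectory for which this does not happen is called \emph{honest}.

Honesty was studied through the resolvent in \cite{AL05,MK,ABL2}, in parallel with the theory of additive perturbations \cite{BA,ALM}. Arlotti and Lods \cite[Theorem 4.1]{AL14} then proved the following. \emph{If $p=1$, $H\ge0$ and $f\ge0$, the trajectory of $f$ is honest on an interval $J$ if and only if any one of the following holds for all $s\le t$ in $J$:}
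\begin{enumerate}[(A)]
\item \emph{the outgoing traces $\B^+\int_s^tU_n(r)f\d r$ tend to $0$ in $L^p_+$;}
\item \emph{$\int_s^tV_H(r)f\d r$ belongs to the domain of the closure of the transport operator $\T_H$;}
\item \emph{the traces in \emph{(A)} form a relatively weakly compact subset of $L^p_+$.}
\end{enumerate}
They also showed that $V_H$ is minimal in a class of substochastic semigroups generated by extensions of $\T_H$.

Tyran-Kami\'nska \cite{TK} later extended the resolvent criteria to abstract positive boundary perturbations in AL spaces. All these results use the additivity of the norm on the positive cone. For additive perturbations, Wong \cite{W} studied spaces without this property and obtained a less complete theory. In $L^p$, $p>1$, Arlotti and Lods \cite{AL19} developed the trace theory and the series, and proved generation theorems. We know of no counterpart of the above theorem for $p>1$, or for the norm of a solution that changes sign.

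The new results are the following. Let $\psi_n$ be the outgoing trace of $U_n(\cdot)f$ and $\psi=\sum_n\psi_n$. Let $\Psi_n$ and $\Psi$ be the same objects for $K$ and $|f|$. Let $\eta_f(s,t)$ be the part of $\|V_H(s)f\|^p-\|V_H(t)f\|^p$ which is not absorbed by $H$.
\begin{enumerate}[i)]
\item For every $p\in[1,\infty)$ and every $f$ we prove (Theorem \ref{main}) that
\[
\eta_f(s,t)=\lim_{n\to\infty}\int_s^t\!\!\int_{\Gamma_+}|\psi|^p\,\frac{\Psi_n}{\Psi}\d\mu_+\d r .
\]
We also give formulas which involve only the $\psi_n$. For $p>1$, the integrand can be replaced by $\Re(\psi_n|\psi|^{p-2}\overline\psi)$.
\item We deduce three necessary and sufficient conditions for honesty on $J$, which reduce to (A), (B), (C) in the setting of \cite{AL14} (Theorem \ref{crit}). For $p=1$, condition (B) remains valid as it stands, with no positivity of $H$ or $f$. The honest data always form a closed linear subspace.
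\item For every $p>1$, none of (A), (B), (C) characterizes honesty, and the minimality theorem fails. For $p=1$, minimality holds among all positive semigroups generated by extensions of $\T_H$ (Proposition \ref{min}).
\item For every $p>1$ there is a contraction $H$ whose series diverges, so \eqref{dom} cannot be dropped. For $p\ge2$ even the Abel means may diverge. We do not know whether this can happen for $1<p<2$.
\end{enumerate}

The main difficulty is that $\psi$ need not be $p$-integrable, so that the absorption $\|\psi\|^p-\|H\psi\|^p$ has the form $\infty-\infty$. In the positive $L^1$ case the absorption is linear and can be summed term by term. In general we use its lower semicontinuous extension, which we compute by cutting $\psi$ off slowly, over many widely separated terms of the series.

Section 2 fixes the setting and constructs the semigroup. Section 3 contains the main argument, stated for an abstract Neumann series. Section 4 develops the honesty theory and Section 5 gives the examples.

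\section{Preliminaries}

\subsection{The transport operator in $L^p$}

We recall some facts from \cite{ABL1,ABL2} and \cite[Sections 2--3]{AL19}. Let $\Phi(x,t)$ be the flow of $\mathscr F$, and let $\tau_\pm(x)=\inf\{s>0:\Phi(x,\pm s)\notin\Omega\}$ for $x\in\Omega$. The sets $\Gamma_\pm$ consist of the points $\Phi(x,\pm\tau_\pm(x))$. For $z\in\Gamma_\pm$, $\tau_\mp(z)\in(0,\infty]$ is the duration of the characteristic with endpoint $z$. There are $\sigma$-finite measures $\mu_\pm$ on $\Gamma_\pm$ such that
\begin{equation}\label{int}
\int_{\{\tau_\pm<\infty\}}h\d\mu=\int_{\Gamma_\pm}\int_0^{\tau_\mp(z)}h(\Phi(z,\mp s))\d s\d\mu_\pm(z),
\end{equation}
and the map joining the two ends of the finite characteristics carries $\mu_-$ to $\mu_+$. We put $X=L^p(\Omega,\mu)$ and $L^p_\pm=L^p(\Gamma_\pm,\mu_\pm)$, and write $\|\cdot\|$ for all $L^p$ norms.

The domain of $\Tm$ consists of the $u\in X$ which are absolutely continuous along almost every characteristic, with derivative $-\Tm u\in X$. This operator is closed. The traces $\B^\pm u$ are the limits of $u$ at the ends of the characteristics. They are continuous from the graph norm to $L^p(\min(\tau_\mp,1)\mu_\pm)$. The operator $\T_H$ is the restriction of $\Tm$ to
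\[
\D(\T_H)=\{u\in\D(\Tm):\B^+u\in L^p_+,\ \B^-u=H\B^+u\}.
\]
Put $\jj(\zeta)=|\zeta|^{p-2}\overline\zeta$, $\jj(0)=0$, and
\[
\fa(u)=-p\Re\int_\Omega\jj(u)\,\Tm u\d\mu\qquad(u\in\D(\Tm)).
\]
The functional $\fa$ is continuous for the graph norm. For $p=1$ this uses the fact that $\Tm u=0$ a.e.\ on $\{u=0\}$. The $L^1$ Green formula, applied to $|u|^p$, shows that $\B^+u\in L^p_+$ if and only if $\B^-u\in L^p_-$, and that in this case
\begin{equation}\label{green}
\fa(u)=\|\B^+u\|^p-\|\B^-u\|^p.
\end{equation}

For $\lambda>0$, $g\in X$ and $b\in L^p_-$, the problem $(\lambda-\Tm)y=g$, $\B^-y=b$ has a unique solution $y=C_\lambda g+\Xi_\lambda b$. The operators $C_\lambda$, $\Xi_\lambda$, $G_\lambda=\B^+C_\lambda$ and $M_\lambda=\B^+\Xi_\lambda$ are positive. By \eqref{green} and Young's inequality,
\begin{equation}\label{stat}
\|G_\lambda g+M_\lambda b\|^p\le\lambda^{1-p}\|g\|^p+\|b\|^p,\qquad
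p\lambda\|\Xi_\lambda b\|^p=\|b\|^p-\|M_\lambda b\|^p.
\end{equation}

Positive operators between $L^p$ spaces are extended to all nonnegative measurable functions by monotone limits. If $\Psi$ and $K\Psi$ are finite a.e., then $H$ and $K$ extend linearly to the functions bounded by a multiple of $\Psi$. The extensions satisfy \eqref{dom}, and they map a.e.\ convergent sequences dominated by $\Psi$ to a.e.\ convergent sequences. We use this convention for every dominated operator.

\subsection{Construction of the semigroup}

Given $f\in X$ and $b\in L^p(0,\infty;L^p_-)$, define for $x\in\Omega\cup\Gamma_+$
\begin{equation}\label{char}
u(x,t)=\begin{cases}f(\Phi(x,-t))&\text{if }t<\tau_-(x),\\
b\big(\Phi(x,-\tau_-(x)),\,t-\tau_-(x)\big)&\text{if }t\ge\tau_-(x).\end{cases}
\end{equation}
Write $u(t)$ and $u^+(t)$ for the restrictions to $\Omega$ and $\Gamma_+$. From \eqref{int} and the invariance of the measures,
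\begin{equation}\label{iso}
\|u(T)\|^p+\int_0^T\|u^+(r)\|^p\d r=\|f\|^p+\int_0^T\|b(r)\|^p\d r .
\end{equation}
Let $(U_0(\cdot)f,\psi_0)$ be the pair $(u,u^+)$ with data $(f,0)$. Inductively, let $(U_{n+1}(\cdot)f,\psi_{n+1})$ be the pair with data $(0,H\psi_n)$. These are the iterates of \cite{A,AL14,AL19}. They are defined for any bounded $H$, and $\B^+\int_s^tU_n(r)f\d r=\int_s^t\psi_n(r)\d r$.

Assume \eqref{dom} from now on, and choose $F\in X$ with $F\ge|f|$. We denote the iterates for $(K,F)$ by $U_n^K(\cdot)F$ and $\Psi_n$. Thus $|U_n(t)f|\le U^K_n(t)F$ and $|\psi_n|\le\Psi_n$. We put
\[
\psi=\sum_n\psi_n,\qquad\Psi=\sum_n\Psi_n,\qquad\theta_n=\Psi_n/\Psi\quad(0/0=0).
\]
The next result is a variant of a known monotone convergence argument; compare \cite{AL14,AL19} and \cite[Section 3]{L}.

\begin{proposition}\label{gen}
The series $V_H(t)f=\sum_nU_n(t)f$ converges in $X$ and defines a $C_0$-semigroup of contractions. Its generator satisfies $\T_H\subset\A\subset\Tm$, and
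\begin{equation}\label{res}
(\lambda-\A)^{-1}g=\lim_ky_k,\qquad y_k=C_\lambda g+\sum_{n<k}\Xi_\lambda Hb_n,\qquad b_n=(M_\lambda H)^nG_\lambda g,
\end{equation}
in the graph norm of $\Tm$. Moreover $\Psi(z,\cdot)\in L^p_{\rm loc}[0,\infty)$ for a.e.\ $z\in\Gamma_+$. If $f\in\D(\A)$, then $\psi(r)=\B^+V_H(r)f$ for a.e.\ $r$.
\end{proposition}

\begin{proof}
Apply \eqref{iso} to the data $(F,K\sum_{k<n}\Psi_k)$, whose outgoing trace is $\sum_{k\le n}\Psi_k$. This gives $\|\sum_{k\le n}U_k^K(t)F\|\le\|F\|$. By monotone and dominated convergence, the series converges unconditionally and $\|V_H(t)\|\le1$.

Restarting \eqref{char} at time $s$ gives $U_n(t+s)=\sum_{k\le n}U_k(t)U_{n-k}(s)$ by induction, and hence the semigroup law. Strong continuity follows from that of $U_0$, since by disjointness of supports
\[
\|V_H(t)f-U_0(t)f\|^p\le\|f\|^p-\|U_0(t)f\|^p .
\]

Taking Laplace transforms term by term gives \eqref{res} in $X$. Since $\Tm y_k=\lambda y_k-g$, the convergence holds in the graph norm and $\A\subset\Tm$.

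Let $u\in\D(\T_H)$, $g=(\lambda-\T_H)u$ and $e_k=(M_\lambda H)^k\B^+u$. Then $u=C_\lambda g+\Xi_\lambda He_0$, so that $b_k=e_k-e_{k+1}$ and $u-y_k=\Xi_\lambda He_k$. By \eqref{stat}, $p\lambda\|u-y_k\|^p\le\|e_k\|^p-\|e_{k+1}\|^p$, which tends to $0$. Hence $\T_H\subset\A$.

Finally, \eqref{char} gives, for each $r_0\ge0$,
\begin{equation}\label{loc}
\psi(z,r)=[V_H(r_0)f](\Phi(z,r_0-r))\quad\text{for a.e.\ $(z,r)$ with }0<r-r_0<\tau_-(z),
\end{equation}
and likewise for $\Psi$. Letting $r_0$ run through the rationals and using \eqref{int}, we obtain the last two assertions.
\end{proof}

By Abel's theorem $V_H(t)f=\lim_{\varrho\nearrow1}V_{\varrho H}(t)f$, so this is the semigroup of \cite{AL14} when $p=1$ and $H\ge0$. Note also that
\begin{equation}\label{yk}
\B^+y_k=b_0+\dots+b_k,\qquad\B^-y_k=H(\B^+y_k-b_k).
\end{equation}

When $p=1$ we shall use a lifting of traces. For $e\in L^1_+$ and $0<\delta\le1$, put
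\[
[\mathsf L_\delta e](\Phi(z,-s))=e(z)\Big(1-\frac s{\min(\delta,\tau_-(z))}\Big)_+\qquad(z\in\Gamma_+,\ 0<s<\tau_-(z)),
\]
and $\mathsf L_\delta e=0$ elsewhere. Then $\B^-\mathsf L_\delta e=0$, $\B^+\mathsf L_\delta e=e$, $\|\mathsf L_\delta e\|\le\delta\|e\|$ and $\|\Tm\mathsf L_\delta e\|=\|e\|$. Moreover $(\lambda-\Tm)\mathsf L_\delta e\ge0$ if $e\ge0$. With this lifting, Kato's argument for additive perturbations (see \cite{BA}) removes the side conditions from \cite[Theorem 3.1]{AL14}.

\begin{proposition}\label{min}
Let $p=1$ and $H\ge0$. If the generator $\A_0$ of a positive $C_0$-semigroup $V$ extends $\T_H$, then $V(t)\ge V_H(t)$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $g\ge0$ and let $\lambda$ be large. By \eqref{yk}, $y_k-\mathsf L_\delta b_k\in\D(\T_H)$, and its image under $\lambda-\A_0$ is at most $g$. So $y_k-\mathsf L_\delta b_k\le(\lambda-\A_0)^{-1}g$. Let $\delta\to0$, then $k\to\infty$, and apply the exponential formula.
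\end{proof}

\section{The loss carried by a Neumann series}

This section is independent of the transport equation. Let $(S,m)$ be a $\sigma$-finite measure space, partitioned as $S=S_0\sqcup S_1$. Let $Q$ be a positive contraction of $L^p(S)$ whose values vanish on $S_0$, and let $P$ be a linear operator with $|P\phi|\le Q|\phi|$. Let $\psi_0,\Psi_0\in L^p(S)$ vanish on $S_1$, with $|\psi_0|\le\Psi_0$. Put $\psi_n=P^n\psi_0$ and $\Psi_n=Q^n\Psi_0$, and \emph{assume that $\Psi=\sum_n\Psi_n$ is finite a.e.} Define $\psi$ and $\theta_n$ as before, and set
\begin{gather*}
s_n=\sum_{k<n}\psi_k,\qquad\Delta(\phi)=\|\phi\|^p-\|P\phi\|^p\ge0,\\
\widehat\Delta=\inf\Big\{\liminf_j\Delta(\phi_j):\ \phi_j\in L^p(S),\ |\phi_j|\le\Psi,\ \phi_j\to\psi\text{ a.e.}\Big\}.
\end{gather*}

\begin{theorem}\label{abs}
The number $\ell=\|\psi_0\|^p-\widehat\Delta$ has the following properties.
\begin{enumerate}[\upshape(a)]
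\item $\ell=\lim_n\int_S|\psi|^p\theta_n\d m$.
\item $\limsup_n\frac1n\|s_n\|^p\le\ell$. If $p=1$, then $\ell=\lim_n\frac1n\|s_n\|$.
\item If $p>1$, then $\ell=\lim_n\Re\int_S\psi_n\,\jj(\psi)\d m$.
\end{enumerate}
\end{theorem}

We may assume $\|\Psi_0\|\le1$. Since $Q\Psi\le\Psi$, we may also discard the set $\{\Psi=0\}$. In this section, the constants $C$ and those implied by $O(\cdot)$ depend only on $p$.

We use a Doob transform. Let $\pi$ be the measure $\Psi^pm$ on $S_1$. For bounded $u$ on $S$, define on $S_1$
\[
Eu=Q(u\Psi)/\Psi,\qquad\tE u=P(u\Psi)/\Psi .
\]
Then $E$ is positive, $E1=1$ and $|\tE u|\le E|u|$. If $u\Psi\in L^p(S)$, then
\begin{equation}\label{Du}
\Delta(u\Psi)=\int_{S_0}|u\Psi|^p\d m+\int\big(|u|^p-|\tE u|^p\big)\d\pi .
\end{equation}
Put $w=\psi/\Psi$ and $v_n=\theta_0+\dots+\theta_{n-1}$ for $n\ge1$. Then $|w|\le1$, $v_n\nearrow1$, and $v_n=1$ on $S_0$. On $S_1$ we have $Ev_n=v_{n+1}$ and $\tE w=w$. For real $v$, put
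\[
\sigma(v)=\big(Ev^2-(Ev)^2\big)^{1/2},\qquad\rho=\big(E|w|^2-|w|^2\big)^{1/2}.
\]
Both are well defined by the Cauchy--Schwarz inequality, and $\sigma$ is pointwise a seminorm.

\begin{lemma}\label{energy}
The integrals $\int\theta_n\d\pi$, $\int\sigma(v_n)^2\d\pi$ and $\int\rho^2\d\pi$ are at most $2^p$. For every fixed $k\ge1$,
\begin{equation}\label{sep}
\varepsilon(k,n):=\int\big[\theta_k(1-v_n)+\theta_nv_k+\sigma(v_k)\sigma(v_n)\big]\d\pi\longrightarrow0\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
We claim that if $0\le h\le1$ on $S$ and $Eh\ge h$ on $S_1$, then $\int(Eh-h)\d\pi\le2^p$. Put $\Lambda=(1+h)\Psi$, and let $\kappa=(1+h)/(1+Eh)\le1$ on $S_1$. Then $\Lambda=\Lambda_0+\kappa Q\Lambda$, where $\Lambda_0=\mathbf1_{S_0}\Lambda$. The functions $\Lambda_{k+1}=\Lambda_0+\kappa Q\Lambda_k$ belong to $L^p$ and increase to $\Lambda$, because $0\le\Lambda-\Lambda_k\le2Q^{k+1}\Psi\to0$. Moreover
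\[
\int_{S_1}(1-\kappa^p)(Q\Lambda_k)^p\d m=\|Q\Lambda_k\|^p-\|\Lambda_{k+1}\|^p+\|\Lambda_0\|^p\le\|\Lambda_0\|^p\le2^p .
\]
Letting $k\to\infty$ gives $\int[(1+Eh)^p-(1+h)^p]\d\pi\le2^p$, which proves the claim. The three bounds follow by taking $h=v_n$, $h=v_n^2$ and $h=|w|^2$.

The first term of \eqref{sep} tends to $0$ by dominated convergence. The second is at most $2^p\delta+\int_{\{v_k>\delta\}}\theta_n\d\pi$ for every $\delta>0$. Here $\pi\{v_k>\delta\}<\infty$, since $v_k\in L^p(\pi)$, and $\theta_n\to0$ boundedly. Finally, $\sigma(v_n)^2\le1-v_{n+1}^2\to0$ a.e. Being bounded in $L^2(\pi)$, the sequence $\sigma(v_n)$ therefore tends weakly to $0$, which settles the third term.
\end{proof}

The second lemma contains an $L^p$ form of the IMS localization formula for Schr\"odinger operators \cite[Chapter 3]{CFKS}. On $[0,1]$ define
\[
\alpha(x)=\frac{x^2}{(x^{2p}+(1-x)^{2p})^{1/p}},\qquad\beta(x)=\alpha(1-x),\qquad\gamma=\alpha^p .
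\]
These functions are $C^2$, and $\alpha^p+\beta^p=1$, $\alpha(0)=0$, $\alpha(1)=1$.

\begin{lemma}\label{comm}
Let $0\le v\le1$, $\sigma=\sigma(v)$ and $|u|\le1$. Almost everywhere on $S_1$,
\begin{gather}
\big|\tE(\alpha(v)w)-\alpha(Ev)w\big|\le C(\sigma\rho+\sigma^2),\label{c1}\\
|\tE u|^p\le|\tE(\alpha(v)u)|^p+|\tE(\beta(v)u)|^p+C\sigma^2.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
After expansion by linearity, the inequalities below are continuous in the scalar parameters $a,b,c$. They therefore hold for all parameters outside a single null set, and we may let the parameters depend on the point.

For $\zeta=a+b(v-c)$ with $a,b\in\mathbb C$ and $c\in[0,1]$, we have $2\Re\tE(\overline\zeta w)\le E|\zeta|^2+E|w|^2$. Choosing $a=w$ and $c=Ev$ gives
\[
2\Re\big[\,\overline b\,(\tE(vw)-wEv)\big]\le|b|^2\sigma^2+\rho^2\qquad(b\in\mathbb C).
\]
Hence $|\tE(vw)-wEv|\le\sigma\rho$. By Taylor's formula,
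\[
\big|\tE(\alpha(v)w)-\alpha(c)w-\alpha'(c)(\tE(vw)-cw)\big|\le CE\big[(v-c)^2\big].
\]
The choice $c=Ev$ yields \eqref{c1}.

Next let $k_c(x)=\alpha(c)^{p-1}\alpha(x)+\beta(c)^{p-1}\beta(x)$, with $0^0=1$. Then $k_c(c)=1$ and $k_c'(c)=0$, so $|k_c(v)-1|\le C(v-c)^2$. By H\"older's inequality in $\mathbb C^2$,
\[
|\tE u|-CE\big[(v-c)^2\big]\le|\tE(k_c(v)u)|\le\big(|\tE(\alpha(v)u)|^p+|\tE(\beta(v)u)|^p\big)^{1/p}.
\]
Taking $c=Ev$ and using $|\tE u|\le1$, we get \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
The numbers $c_n=\int|w|^p\theta_n\d\pi$ lie in $[0,2^p]$. Let $c$ be any of their cluster points.

\smallskip\noindent\emph{Step 1: the cut-off.} Given $N\ge1$, use \eqref{sep} to choose $N\le n_1<\dots<n_N$ with
\begin{equation}\label{choice}
|c_{n_i}-c|\le1/N,\qquad\varepsilon(n_i,n_j)\le1/N\quad(i<j).
\end{equation}
Put $v=\frac1N\sum_iv_{n_i}$ and $\sigma=\sigma(v)$. Then $v\Psi\in L^p$, $v=1$ on $S_0$, and $v\ge v_N$. Since $\sigma\le\frac1N\sum_i\sigma(v_{n_i})$, we have
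\begin{equation}\label{small}
\int\sigma^2\d\pi\le\frac CN,\qquad\int\sigma\rho\d\pi\le\frac C{\sqrt N},\qquad0\le Ev-v=\frac1N\sum_i\theta_{n_i}\le\frac1N .
\end{equation}
Put $x_i=(N-i)/N$. Then, again by \eqref{choice},
\begin{equation}\label{Ri}
|v-x_i|\le R_i:=\frac1N\Big(1+\sum_{j<i}v_{n_j}+\sum_{j>i}(1-v_{n_j})\Big),\qquad\int\theta_{n_i}R_i\d\pi\le\frac CN .
\end{equation}

\smallskip\noindent\emph{Step 2: proof of \emph{(a)}.} Using successively \eqref{Du}, \eqref{c1}, \eqref{small} and \eqref{Ri}, we get
\begin{equation}\label{ramp}
\begin{split}
\|\psi_0\|^p-\Delta(\alpha(v)\psi)&=\int\big(\gamma(Ev)-\gamma(v)\big)|w|^p\d\pi+O(N^{-1/2})\\
&=\frac1N\sum_i\int\gamma'(v)\,\theta_{n_i}|w|^p\d\pi+O(N^{-1/2})\\
&=\frac1N\sum_i\gamma'(x_i)\,c_{n_i}+O(N^{-1/2})=c+O(N^{-1/2}).
\end{split}
\end{equation}
Since $\alpha(v)\psi\to\psi$ a.e.\ as $N\to\infty$, this shows $\widehat\Delta\le\|\psi_0\|^p-c$.

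Conversely, let $\phi\in L^p$ with $|\phi|\le\Psi$. By \eqref{Du}, \eqref{c2} and \eqref{small},
\[
\Delta(\alpha(v)\phi)\le\Delta(\alpha(v)\phi)+\Delta(\beta(v)\phi)\le\Delta(\phi)+C/N .
\]
If $(\phi_j)$ is admissible in the definition of $\widehat\Delta$, then $\alpha(v)\phi_j\to\alpha(v)\psi$ in $L^p$, by domination by $Cv\Psi$. Hence $\Delta(\alpha(v)\psi)\le\widehat\Delta+C/N$, and \eqref{ramp} gives $\|\psi_0\|^p-c\le\widehat\Delta$. So every cluster point of $(c_n)$ equals $\ell$.

\smallskip\noindent\emph{Step 3: every finite convex combination $y$ of the $s_n$, $n\ge1$, satisfies}
\begin{equation}\label{up}
\ell\le\int_{S_1}\big(|\psi-y|^p-|\psi-Py|^p\big)\d m .
\end{equation}
Put $z=y/\Psi$ and $a=\tE z$. Then $a\in L^p(\pi)$. Also $a-z\in L^1(\pi)$, because $|a-z|$ is bounded by a finite sum of the $\theta_n$. With $v$ as in Step 1, put $u=\alpha(v)w$ and $e=\tE u-u$. By \eqref{c1},
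\[
|e|\le C(Ev-v+\sigma\rho+\sigma^2).
\]
Thus $\int|e|\d\pi\le C$, and $\int_A|e|\d\pi\to0$ as $N\to\infty$ whenever $\pi(A)<\infty$. Since $u=z$ on $S_0$, \eqref{Du} gives
\[
0\le\Delta((u-z)\Psi)=\int\big(|u-z|^p-|u-a|^p\big)\d\pi-\int\big(|u+e-a|^p-|u-a|^p\big)\d\pi .
\]
As $N\to\infty$, the first integral tends to the right side of \eqref{up}, by domination by $C|a-z|$.

Replace $a$ by $0$ in the second integrand. On $\{|a|>\delta\}$, which has finite $\pi$-measure, the change is at most $C|e|$. Elsewhere it is at most $C\delta^{\min(1,p-1)}|e|$ if $p>1$, and at most $2|a|$ if $p=1$. Letting $N\to\infty$ and then $\delta\to0$, we see that the integral of the change tends to $0$. The modified integral is $\|\psi_0\|^p-\Delta(\alpha(v)\psi)$, which tends to $\ell$ by \eqref{ramp}. This proves \eqref{up}.

\smallskip\noindent\emph{Step 4: proof of \emph{(b)}.} We have $s_{n+1}=\psi_0+Ps_n$, and the two terms have disjoint supports. Therefore
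\[
\|s_{n+1}\|^p-\|s_n\|^p=\|\psi_0\|^p-\Delta(s_n).
\]
The upper limit of the right side is at most $\ell$, and summing over $n$ gives the first assertion. If $p=1$, then \eqref{up} with $y=\frac1n(s_1+\dots+s_n)$ gives $\ell\le\frac1n\|s_{n+1}\|$, whence the second.

\smallskip\noindent\emph{Step 5: proof of \emph{(c)}.} The numbers $c'_n=\Re\int\psi_n\jj(\psi)\d m$ are bounded by Lemma \ref{energy}. Let $c'$ be a cluster point, and choose the $n_i$ as in \eqref{choice} with $c'_n,c'$ in place of $c_n,c$. Put $y=\frac1N\sum_is_{n_i}$ and $z=y/\Psi$. Then
\[
d:=\tE z-z=\frac1N\sum_i\frac{\psi_{n_i}}\Psi,\qquad|d|\le\frac1N\sum_i\theta_{n_i}\le\frac1N,\qquad|z-x_iw|\le R_i .
\]
As $p>1$, the map $\jj$ is H\"older continuous on bounded sets. A first order expansion and \eqref{Ri} therefore give, as $N\to\infty$,
\begin{align*}
\int\big(|z+d|^p-|z|^p\big)\d\pi&=\frac pN\sum_ix_i^{p-1}c'_{n_i}+o(1)=c'+o(1),\\
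\int\big(|w-z|^p-|w-z-d|^p\big)\d\pi&=\frac pN\sum_i(1-x_i)^{p-1}c'_{n_i}+o(1)=c'+o(1).
\end{align*}
The first integral equals $\|\psi_0\|^p-\Delta(y)$. Since $|y|\le\Psi$ and $y\to\psi$ a.e., we get $c'\le\ell$. The second integral is at least $\ell$ by \eqref{up}. So $c'=\ell$.
\end{proof}

\section{Honesty theory}

\subsection{On some functionals}

The boundary absorbs a trace $\phi\in L^p_+$ at the rate $\fd(\phi)=\|\phi\|^p-\|H\phi\|^p\ge0$. For an arbitrary measurable $\phi:\Gamma_+\to\mathbb C$, put
\[
\hd(\phi)=\inf\Big\{\liminf_k\fd(\phi_k):\ \phi_k\in L^p_+,\ \phi_k\to\phi\text{ a.e.}\Big\}\in[0,\infty].
\]
This does not depend on $K$, and $\hd=0$ if $H$ is an isometry. The next lemma is a Fatou property, of the kind proved by Schmuland \cite{S} for positivity preserving forms and by Schmidt and Zimmermann \cite{SZ} for nonlinear ones.

\begin{lemma}\label{fatou}
There are strictly positive $h_j\in L^p_+$, with $h_j\to\infty$ a.e., such that the truncations $\Pi_j\phi=\phi\min(1,h_j/|\phi|)$ satisfy
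\begin{equation}\label{tr}
\fd(\Pi_j\phi)\le\hd(\phi)+1/j,\qquad\hd(\phi)=\lim_j\fd(\Pi_j\phi)
\end{equation}
for every measurable $\phi$. In particular $\hd=\fd$ on $L^p_+$.
\end{lemma}

\begin{proof}
For $0\le x\in L^p_+$ put $\mathfrak k(x)=\|x\|^p-\|Kx\|^p\ge0$. Fix a strictly positive $h_0\in L^p_+$, and choose $h_j\ge jh_0$ with $\mathfrak k(h_j)\le\inf\{\mathfrak k(h):h\ge jh_0\}+1/j$. We have
\[
K(x\wedge h_j)+K(x\vee h_j)=Kx+Kh_j,\qquad K(x\vee h_j)\ge\max(Kx,Kh_j).
\]
By convexity of the $p$-th power, $\mathfrak k(x\wedge h_j)+\mathfrak k(x\vee h_j)\le\mathfrak k(x)+\mathfrak k(h_j)$. Hence $\mathfrak k(x\wedge h_j)\le\mathfrak k(x)+1/j$.

For $\phi\in L^p_+$, write
\[
\fd(\phi)=\mathfrak k(|\phi|)+\int_{\Gamma_-}\big[(K|\phi|)^p-|H\phi|^p\big]\d\mu_- .
\]
With $k=K|\phi-\Pi_j\phi|$, we have $K|\phi|=K|\Pi_j\phi|+k$ and $|H\phi|\le|H\Pi_j\phi|+k$. By convexity again, the last integrand does not increase when $\phi$ is replaced by $\Pi_j\phi$. Thus $\fd(\Pi_j\phi)\le\fd(\phi)+1/j$.

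If $\phi_k\to\phi$ a.e., then $\Pi_j\phi_k\to\Pi_j\phi$ in $L^p_+$. This gives the inequality in \eqref{tr}. The equality follows because $\Pi_j\phi\to\phi$ a.e. If $\phi\in L^p_+$, this convergence also holds in norm.
\end{proof}

By \eqref{tr}, the function $r\mapsto\hd(\psi(r))$ is measurable.

\begin{definition}
The \emph{defect} of $f\in X$ between the times $s\le t$ is
\[
\eta_f(s,t)=\|V_H(s)f\|^p-\|V_H(t)f\|^p-\int_s^t\hd(\psi(r))\d r .
\]
The trajectory of $f$ is \emph{honest} on an interval $J\subset[0,\infty)$ if $\eta_f(s,t)=0$ for all $s\le t$ in $J$.
\end{definition}

\begin{remark}
Let $p=1$, $H\ge0$ and $f\ge0$. By \eqref{tr}, $\hd(\phi)=\int(1-H^*1)\phi\d\mu_+$ for every $\phi\ge0$. Hence $\int_s^t\hd(\psi)\d r=\sum_n\fd(\int_s^t\psi_n\d r)$. By \cite[Corollary 4.1]{AL14}, our definition is then exactly that of \cite{AL14}.
\end{remark}

\begin{theorem}\label{main}
Let $1\le p<\infty$ and assume \eqref{dom}. For all $f,F\in X$ with $F\ge|f|$ and all $0\le s\le t$,
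\begin{equation}\label{F1}
\eta_f(s,t)=\lim_{n\to\infty}\int_s^t\!\!\int_{\Gamma_+}|\psi|^p\,\theta_n\d\mu_+\d r .
\end{equation}
Moreover,
\begin{align}
\eta_f(s,t)&=\lim_{n\to\infty}\Re\int_s^t\!\!\int_{\Gamma_+}\psi_n\,|\psi|^{p-2}\,\overline\psi\d\mu_+\d r&&\text{if }p>1,\label{F2}\\
\eta_f(s,t)&=\lim_{n\to\infty}\frac1n\int_s^t\Big\|\sum_{k<n}\psi_k(r)\Big\|\d r&&\text{if }p=1,\label{F3}\\
\eta_f(0,t)&\ge\limsup_{n\to\infty}\frac1n\int_0^t\Big\|\sum_{k<n}\psi_k(r)\Big\|^p\d r&&\text{for all }p.\label{F4}
\end{align}
The map $f\mapsto\eta_f(s,t)^{1/p}$ is a seminorm on $X$, bounded by $\|f\|$.
\end{theorem}

\begin{proof}
By subtraction it suffices to treat $s=0$. Let $S=(\Gamma_+\times(0,t))\sqcup\Omega$. By \eqref{iso}, formula \eqref{char} defines a positive isometry $\mathcal I:(f,b)\mapsto(u^+,u(t))$ into $L^p(S)$. Let $S_0$ be the part of $S$ where the first line of \eqref{char} applies. For $(\phi,g)\in L^p(S)$ put
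\[
P(\phi,g)=\mathcal I(0,H\phi),\qquad Q(\phi,g)=\mathcal I(0,K\phi).
\]
The iterates of $\mathcal I(f,0)$ under $P$ are $(\psi_n,U_n(t)f)$. Those of $\mathcal I(F,0)$ under $Q$ have the sum $(\Psi,V_K(t)F)$, which is finite a.e. So Theorem \ref{abs} applies, with
\[
\Delta(\phi,g)=\|g\|^p+\int_0^t\fd(\phi(r))\d r .
\]
Fubini's theorem and Fatou's lemma give $\widehat\Delta\ge\|V_H(t)f\|^p+\int_0^t\hd(\psi(r))\d r$. By \eqref{tr}, the admissible sequence $(\Pi_j\psi,V_H(t)f)$ gives the reverse inequality. Hence $\ell=\eta_f(0,t)$.

Since $V_K(t)F\in X$, the component $\Omega$ contributes nothing to the limits in Theorem \ref{abs}. This proves \eqref{F1}--\eqref{F4}. For the triangle inequality, apply \eqref{F1} to $f_1$, $f_2$ and $f_1+f_2$ with the same $F=|f_1|+|f_2|$, and use Minkowski's inequality. The bound $\eta_f\le\|f\|^p$ is clear from the definition.
\end{proof}

In particular $\hd(\psi)$ is integrable, so $\eta_f$ is continuous in $(s,t)$. The stationary counterpart of $\eta_f$ is the defect in Green's formula,
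\[
\Theta(u)=\fa(u)-\hd(\B^+u)\qquad(u\in\D(\A)).
\]

\begin{proposition}\label{theta}
Let $u=(\lambda-\A)^{-1}g$ and $|g|\le W\in X$. Put $B_n=(M_\lambda K)^nG_\lambda W$ and $B=\sum_nB_n$. Then
\begin{equation}\label{F5}
\Theta(u)=\lim_{n\to\infty}\int_{\Gamma_+}|\B^+u|^p\,\frac{B_n}B\d\mu_+ .
\end{equation}
Hence $\Theta^{1/p}$ is a seminorm on $\D(\A)$, continuous for the graph norm. Its kernel contains $\D(\overline{\T_H})$, and equals $\D(\overline{\T_H})$ if $p=1$.
\end{proposition}

\begin{proof}
Take $S_0=(\Omega,\lambda^{1-p}\mu)$, $S_1=(\Gamma_+,\mu_+)$ and
\[
P(x,\phi)=(0,G_\lambda x+M_\lambda H\phi),\qquad Q(x,\phi)=(0,G_\lambda x+M_\lambda K\phi).
\]
By \eqref{stat}, $Q$ is a contraction. By \eqref{res} and \eqref{yk}, the Neumann series issued from $(g,0)$ and $(W,0)$ have the sums $(g,\B^+u)$ and $(W,B)$, and $B$ is finite a.e. Green's formula \eqref{green} gives
\[
\Delta(x,\phi)=\lambda^{1-p}\|x\|^p+\fd(\phi)-\fa(C_\lambda x+\Xi_\lambda H\phi).
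\]
Along any admissible sequence $(x_j,\phi_j)$, the functions $C_\lambda x_j+\Xi_\lambda H\phi_j$ tend to $u$ a.e.\ and are dominated by $C_\lambda W+\Xi_\lambda KB\in X$. They converge in $X$, and hence in the graph norm, because $x_j\to g$ in $X$. By continuity of $\fa$ and Lemma \ref{fatou},
\[
\widehat\Delta=\lambda^{1-p}\|g\|^p+\hd(\B^+u)-\fa(u).
\]
So $\ell=\Theta(u)$, and \eqref{F5} follows. The seminorm property follows as before, and continuity follows from $\Theta(u)\le p\|u\|^{p-1}\|\A u\|$. By \eqref{green} and Lemma \ref{fatou}, $\Theta$ vanishes on $\D(\T_H)$, hence on $\D(\overline{\T_H})$.

Let $p=1$ and $\Theta(u)=0$. By Theorem \ref{abs}(b), $e_n=\frac1n\sum_{k<n}b_k$ tends to $0$ in $L^1_+$. By \eqref{yk}, the functions $\frac1n\sum_{k<n}y_k-\mathsf L_1e_n$ belong to $\D(\T_H)$. They converge to $u$ in the graph norm.
\end{proof}

\subsection{Honesty criteria}

For $s\le t$, put $q_n^{s,t}=\int_s^t|\psi|^p\theta_n\d r\in L^1_+$. If $H=K$ and $f=F$, this is $\int_s^t\psi_n\psi^{p-1}\d r$. If in addition $p=1$, it is $\B^+\int_s^tU_n(r)f\d r$. The following theorem therefore contains \cite[Theorem 4.1]{AL14}.

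\begin{theorem}\label{crit}
Let $1\le p<\infty$ and assume \eqref{dom}. For $f\in X$ and an interval $J\subset[0,\infty)$, the following are equivalent:
\begin{enumerate}[\upshape1)]
\item the trajectory of $f$ is honest on $J$;
\item $q_n^{s,t}\to0$ in $L^1_+$ for all $s\le t$ in $J$;
\item $\Theta\big(\int_s^tV_H(r)f\d r\big)=0$ for all $s\le t$ in $J$;
\item $(q_n^{s,t})_n$ has a weakly convergent subsequence in $L^1_+$ for all $s\le t$ in $J$.
\end{enumerate}
They hold if $\int_s^tV_H(r)f\d r\in\D(\overline{\T_H})$ for all $s\le t$ in $J$. For $p=1$ this condition is also necessary.
\end{theorem}

\begin{proof}
The equivalence of 1) and 2) is \eqref{F1}, and 2) implies 4). By Proposition \ref{gen}, $\sum_nq_n^{s,t}\le\int_s^t\Psi^p\d r<\infty$ a.e., so $q_n^{s,t}\to0$ a.e. A weakly convergent subsequence thus has the limit $0$, and its integrals tend to $0$. By \eqref{F1}, 4) implies 1).

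For $u\in\D(\A)$, the function $r\mapsto\|V_H(r)u\|^p$ has the continuous derivative $-\fa(V_H(r)u)$. When $p=1$ we use again that $\Tm y=0$ a.e.\ on $\{y=0\}$. By Proposition \ref{gen},
\begin{equation}\label{dens}
\eta_u(s,t)=\int_s^t\Theta(V_H(r)u)\d r\qquad(u\in\D(\A)).
\end{equation}
For $h>0$ put $f_h=\frac1h\int_0^hV_H(r)f\d r\in\D(\A)$. Condition 3) says that $\Theta(V_H(r)f_h)=0$ whenever $r,r+h\in J$.

Assume 3), and let $s\le t<\sup J$ belong to $J$. By \eqref{dens}, $\eta_{f_h}(s,t)=0$ for small $h$. Since $f_h\to f$, Theorem \ref{main} gives $\eta_f(s,t)=0$. If $J$ contains its right endpoint, that point is reached by continuity. This proves 1).

Assume 1), and let $s<t$ with $s,t+h\in J$. By \eqref{loc},
\[
\eta_{V_H(r)f}(s,t)=\eta_f(s+r,t+r)=0\qquad(0\le r\le h).
\]
The kernel of a continuous seminorm is a closed subspace, so $\eta_{f_h}(s,t)=0$. By \eqref{dens} and continuity, $\Theta(V_H(s)f_h)=0$. This gives 3), the endpoint being again reached by continuity.

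The last two assertions follow from Proposition \ref{theta}.
\end{proof}

\begin{corollary}
Let $J\subset[0,\infty)$ be an interval.
\begin{enumerate}[\upshape(i)]
\item The data whose trajectory is honest on $J$ form a closed linear subspace of $X$.
\item Let the $V_K$-trajectory of $F\ge0$ be honest on $J$. Then so is the $V_H$-trajectory of every $f\in X$ which vanishes a.e.\ on $\{F=0\}$.
\item Suppose that some strictly positive $h\in L^p_+$ satisfies $[Kh](\Phi(z,-\tau_-(z)))\le h(z)$ a.e.\ on $\{\tau_-<\infty\}$. Then every trajectory of $V_H$ is honest on $[0,\infty)$.
\item Let $H$ and $K$ act consistently for two exponents $p_0<p_1$, with $K$ a contraction for both, and let $f\in L^{p_0}\cap L^{p_1}$. If the trajectory of $f$ is honest on $J$ for one $p\in[p_0,p_1]$, then it is so for every $p\in(p_0,p_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) follows from the seminorm property. If $|f|\le kF$ for some constant $k$, then $|\psi|\le k\Psi$, and (ii) follows from \eqref{F1}. The general case follows from (i).

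For (iii), put $F(\Phi(z,-s))=e^{-s}h(z)$, and extend $F$ to a strictly positive element of $X$. By induction $\Psi_0+\dots+\Psi_n\le h$. So $\Psi\le h$, and the limit \eqref{F1} for $(K,F)$ vanishes by dominated convergence. Now apply (ii).

For (iv), the Riesz--Thorin theorem shows that $K$ is a contraction for the intermediate exponents. The functions $\psi$ and $\theta_n$ do not depend on $p$. By \eqref{F1} and H\"older's inequality, $\eta_f(s,t)$ is a finite, logarithmically convex function of $p\in[p_0,p_1]$. Such a function vanishes on $(p_0,p_1)$ as soon as it vanishes at one point.
\end{proof}

Statements (ii) and (iii) extend \cite[Propositions 4.5(2) and 4.6]{AL14}.

\section{Some examples}

We use the geometry introduced by Voigt \cite{V}. The set $\Omega$ is a countable union of bounded open intervals with disjoint closures, $\mathscr F=1$, and $\mu$ is the Lebesgue measure. Then $L^p_\pm=\ell^p$ and $H$ is a matrix. A \emph{line of length $\delta$ with $n$ cells} consists of $n$ intervals of length $\delta/n$, each of which, except the last, passes its outgoing value unchanged to the next. Unspecified entries of $H$ are zero. In this section $1<p<\infty$ and $p'=p/(p-1)$. All the operators $H$ below have norm one.

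\subsection{Conditions (A) and (C) do not imply honesty}

Take intervals $I_k$ of length $2^{-k}$, $k\ge0$. Let $(H\phi)_k=\frac12(\phi_k+\phi_{k-1})$, with $\phi_{-1}=0$, and let $f=\mathbf1_{I_0}$.

Let $Z_n$ count the heads in $n$ tosses of a fair coin, and let $T_0$ be independent and uniform on $(0,1)$. Then $\psi_n$ is the joint density of $Z_n$ and $T_n=T_0+\sum_{j=1}^n2^{-Z_j}$. Hence the $k$-th entry of $\int_s^t\psi_n\d r$ is at most $2^{-n}\binom nk$. These vectors tend to $0$ in $\ell^p$, so (A) and (C) hold.

On the other hand, $\mathbb ET_n\le\frac12+\sum_{j\ge1}(3/4)^j<4$, so $T_n\le8$ with probability at least $\frac12$. Thus $\sum_{k<n}\psi_k$ has integral at least $n/2$ over $\{0,\dots,n-1\}\times(0,8)$. By H\"older's inequality and \eqref{F4}, $\eta_f(0,8)\ge2^{-p}8^{1-p}>0$.

\subsection{Honesty does not imply (B), and $V_H$ need not be minimal}

Take an interval $I_*$ of length $1$ and, for each $i\ge1$, a line of length $4^{-ip'}$ with $2^i$ cells. The operator $H$ feeds the $i$-th line with $2^{-i/p}$ times the outgoing value of $I_*$.

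Let $u\in\D(\T_H)$ have the outgoing value $b_*$ on $I_*$. By H\"older's inequality, the $2^i$ outgoing values on the $i$-th line differ from $2^{-i/p}b_*$ by at most $4^{-i}\|u'\|$. The $p$-th powers of their moduli therefore add up to $|b_*|^p+o(1)$ as $i\to\infty$. Since $\B^+u\in\ell^p$, we get $b_*=0$. By continuity, $b_*=0$ on $\D(\overline{\T_H})$ as well.

For $f=\mathbf1_{I_*}$, the function $\int_0^tV_H(r)f\d r$ has $b_*=\min(t,1)$, so (B) fails. However, the $\psi_n$ have disjoint supports, and $\int_0^\infty\|\psi_n\|^p\d r=\sum_{2^i\ge n}2^{-i}\to0$. By \eqref{F2} the trajectory is honest.

Now halve the coefficients $2^{-i/p}$, and call the new operator $H'$. The same argument gives $b_*=0$ on $\D(\T_{H'})$, so $\T_{H'}=\T_H$. Thus $V_{H'}$ is a positive contraction semigroup whose generator $\A'$ satisfies $\T_H\subset\A'\subset\Tm$. By \eqref{res} and \eqref{yk}, every $u\in\D(\A')$ satisfies $\B^-u=H'\B^+u$ entry by entry. So $\D(\T_H)$ consists exactly of the $u\in\D(\A')$ with traces in $\ell^p$. These are the $L^p$ analogues of all the hypotheses of \cite[Theorem 3.1]{AL14}. Yet $V_{H'}\le V_H$ and $V_{H'}\ne V_H$.

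\subsection{Without domination the series may diverge}

By M.~Riesz's theorem on the discrete Hilbert transform \cite{R}, there is $c_p>0$ such that all the matrices
\[
A_N=\Big(\frac{c_p}{N+\frac32-i-j}\Big)_{1\le i,j\le N}
\]
are contractions of $\ell^p_N$. We use the classical fact that their triangular parts are not uniformly bounded; compare \cite{KP}.

For each $N$, build a block with $N$ input and $N$ output intervals of length $1$. The $j$-th input feeds a line of length $1$ with $j$ cells. The matrix $A_N$ is applied to the values leaving these $N$ lines. The $i$-th component of the result feeds a line of length $1$ with $i$ cells, which in turn feeds the $i$-th output. Let $H$ be the direct sum of all the blocks.

The passage from input $j$ to output $i$ takes $i+j+1$ reflections. Let $f=1$ on the inputs of block $N$, and $f=0$ elsewhere. On the $i$-th output,
\[
\sum_{k\le N+2}U_k(3)f=\sum_{j\le N+1-i}\frac{c_p}{N+\frac32-i-j}\ge c_p\log(N+2-i).
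\]
So $\|\sum_{k\le N+2}U_k(3)\|\ge2^{-1/p}c_p\log(N/2)$. By the Banach--Steinhaus theorem, $\sum_kU_k(3)f$ diverges for all $f$ in a dense $G_\delta$ subset of $X$.

\subsection{For $p\ge2$ the Abel means may diverge}

An interval $I_*$ of length $1$ feeds the first of a sequence of stages. Stage $j$ has two lines of length $2^{-j}$, with $1$ and $n_j=(j!)^2$ cells respectively. A value $a$ fed to the stage enters each line as $2^{-1/p}a$. If the values leaving the two lines are $x$ and $y$, then $2^{-1/p'}(x+y)$ is fed to stage $j+1$, and $2^{-1/p'}(x-y)$ enters an interval $O_j$ of length $2$. Clarkson's inequality $|x+y|^p+|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$ shows that $H$ is a contraction.

For $f=\mathbf1_{I_*}$ and $0<\varrho<1$, the restriction of $\sum_k\varrho^kU_k(2)f$ to $O_j$ has the norm
\[
\frac\varrho2\,(\varrho-\varrho^{n_j})\prod_{i<j}\frac{\varrho+\varrho^{n_i}}2 .
\]
For $\varrho=\exp(-j/n_j)$ this tends to $\frac12$ as $j\to\infty$, because $\sum_{i<j}n_i\le2n_j/j^2$. The $O_j$ are disjoint, so the Abel means have no limit in $X$ as $\varrho\nearrow1$.

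\end{document}
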